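# A sharp Doob–Meyer–Mertens decomposition for $g$-supermartingale systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Doob–Meyer–Mertens decomposition of $g$-supermartingale systems, in a general filtration, for generators that are only lower semicontinuous and, locally in $y$, bounded from below by a quadratic function. We need no moment condition, no upper bound on the generator and no well-posedness of the backward equation. The generator may depend on jumps, under a monotonicity condition. These three conditions are also necessary when the generator depends only on the martingale coefficients and the jump intensity is finite. As applications, we obtain minimal supersolutions of non-convex BSDEs with obstacles and constraints, and an optional decomposition.

**MSC Classification:** 60H10, 60G07, 60G44.

## 1 Introduction

The non-linear Doob–Meyer theorem identifies two notions of superharmonicity attached to the backward stochastic differential equation (BSDE)
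$$-dY_t=g_t(Y_t,Z_t)\,dt-Z_t\cdot dW_t .$$
A process $X$ is a *$g$-supermartingale* if, for all stopping times $\sigma\le\tau$, $X_\sigma$ dominates the value at $\sigma$ of the solution that ends at $X_\tau$. It is a *supersolution* if
$$-dX_t=g_t(X_t,Z_t)\,dt-Z_t\cdot dW_t-dN_t+dA_t,$$
with $A$ non-decreasing and predictable and $N$ a local martingale orthogonal to $W$. Peng [22] proved that the first property implies the second, for Lipschitz generators and right-continuous square-integrable processes in a Brownian filtration.

For $g=0$, right-continuity is superfluous by a theorem of Mertens [21]. Bouchard, Possamaï and Tan [3, Thm. 3.1] extended this to Lipschitz generators, in a general filtration and for systems indexed by stopping times. They assume that the system is uniformly integrable and that its essential supremum lies in $\mathbf L^p$ for some $p>1$. They mention jumps, quadratic growth, obstacles and stochastic Lipschitz conditions as possible extensions, and observe that their method does not reach $p=1$.

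Several such extensions are known, each within a well-posedness theory for the BSDE. Grigorova et al. [13, 14] treat Lipschitz generators with jumps in $\mathbf L^2$. Klimsiak and Rzymowski [18, 19] study reflected equations with optional barriers, integrable data and generators monotone in $y$. The associated expectation is defined for generators independent of $z$, or sublinear in $z$ in a Brownian filtration. For quadratic generators, Ma and Yao [20] and, with jumps, Kazi-Tani, Possamaï and Zhou [17] decompose bounded càdlàg processes. The latter assume either Royer's condition [25] or convexity, and ask whether these assumptions are necessary.

We give one theorem that depends on no such theory. Without jumps in the generator, Theorem 3.1 asks only that $g$ be lower semicontinuous, with values in $(-\infty,+\infty]$, and that
$$g_t(y,z)\ge -f^m_t-\gamma_m|z|^2\quad\text{for }|y|\le m,\qquad \int_0^Tf^m_t\,dt<\infty\ \text{ a.s.}$$
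The system need only be bounded in probability. This is necessary, and it is automatic under linear growth. In particular, the decomposition of [3] holds without its two integrability assumptions, and its $\mathbf L^p$ conclusion extends to $p=1$ (Corollary 3.1). With jumps, one monotonicity condition replaces both alternatives of [17].

One might hope to remove all assumptions on $g$. Theorem 3.2 shows that this is impossible. For instance, the decomposition holds for a generator $g(z)$ if and only if $g$ is lower semicontinuous and $\inf_z g(z)/(1+|z|^2)>-\infty$.

Since the BSDE may have no solution, or many, we define the $g$-expectation as an infimum over supersolutions, following Drapeau, Heyne and Kupper [9]. Supermartingales for the usual solution operators are supermartingales in this sense (Proposition 3.1). The proof turns the non-linear inequality into linear ones by exponential transforms, a device developed for quadratic semimartingales by Barrieu and El Karoui [2] and by El Karoui, Matoussi and Ngoupeyou [10]. Our additional step is to centre the transform at the martingale part of the unknown process, much as one touches a viscosity supersolution with a paraboloid, and then to let the exponent tend to infinity. This recovers $g$ as a limit of inf-convolutions. Regularizing the generator while the martingale part stays fixed is also the strategy of [17], where it reduces the problem to the Lipschitz case. Here we reduce it to the linear theorem of Mertens.

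**Notations.** (i) The filtration $\mathbb F$ on $(\Omega,\mathcal F,\mathbb P)$ satisfies the usual conditions and need not be quasi left-continuous. The horizon $T$ is finite, $\mathcal T$ is the set of stopping times bounded by $T$, and $\mathcal T_2$ is the set of pairs $\sigma\le\tau$ in $\mathcal T$. We write $\mathbb E_\sigma=\mathbb E[\,\cdot\,|\mathcal F_\sigma]$, and "a.e." refers to $dt\times d\mathbb P$. A sequence $(\theta_n)\subset\mathcal T$ is *exhausting* if a.s. $\theta_n=T$ for large $n$. Localization is always along such sequences.

(ii) A *$\mathcal T$-system* is a family of real $\mathcal F_\tau$-measurable variables $S(\tau)$, $\tau\in\mathcal T$, with $S(\tau)=S(\tau')$ on $\{\tau=\tau'\}$. An optional process $X$ *aggregates* $S$ if $X_\tau=S(\tau)$ for all $\tau$.

(iii) $X_-$ and $X_+$ are the processes of left and right limits, with $X_{T+}=X_T$, and $\Delta X=X-X_-$. Local martingales are càdlàg, with an arbitrary finite initial value.

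(iv) $\mathbf I$ is the set of progressively measurable $f\ge0$ with $\int_0^Tf\,dt<\infty$ a.s. $\mathbf A$ is the set of non-decreasing predictable processes null at $0$, not necessarily right-continuous. Each $A\in\mathbf A$ is the sum of the left-continuous process $A^l_t=\sum_{s<t}(A_{s+}-A_s)$ and a right-continuous $A^r\in\mathbf A$. Hence it is locally bounded.

(v) $W$ is a $d$-dimensional $\mathbb F$-Brownian motion. $\mu$ is an integer-valued random measure on $[0,T]\times E$, with $E$ Polish, that is predictably $\sigma$-finite and has compensator $K_t(dx)\,dt$. The framework of [3] is $\mu=0$. By [16, III.4.20 and III.4.24], every local martingale has a unique representation
$$M=M_0+\int_0^\cdot Z\cdot dW+\int_0^\cdot\!\!\int_EU\,d\tilde\mu+N .$$
Here $\tilde\mu$ is the compensated measure, $\langle N^c,W\rangle=0$, and $U$ is the conditional expectation of $\Delta M$ given the predictable $\sigma$-field on $\Omega\times[0,T]\times E$, under $\mathbb P\otimes\mu$. We call $(Z,U)$ the *coefficients* of $M$. They satisfy $|Z|^2+\int (U^2\wedge|U|)\,dK\in\mathbf I$. Inequalities between functions on $E$, and the norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$, are relative to $K_t$.

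## 2 Exponential transforms of supersolutions

This section does not involve the generator. It provides the linear inequality on which the decomposition rests.

### 2.1 Preliminaries

We use the optional section theorem freely, together with two classical results.

- Every bounded submartingale system is aggregated by an optional strong submartingale [7].
- Every bounded strong submartingale is of the form $\Sigma_0+M+A$, with $M$ a martingale null at $0$ and $A\in\mathbf A$ ([21], [8, App. I]).

A predictable local martingale of finite variation is constant. Hence *a bounded strong submartingale that is predictable and of finite variation is non-decreasing*.

Suppose that $D=D_\sigma+M-B$ on $[\![\sigma,\tau]\!]$, where $M$ is a local martingale with coefficients $(Z,U)$ and $B$ is predictable and of finite variation. If $D\ge G$ for a predictable $G$, then $\Delta M\ge G-D_-+\Delta B$. The right-hand side is predictable and $\Delta B=0$ a.e., so
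$$U\ge G-D_-\quad\text{a.e. on }]\!]\sigma,\tau]\!]. \tag{2.1}$$

For $\lambda>0$, set
$$j_\lambda(v)=\frac{e^{-\lambda v}-1+\lambda v}{\lambda}=\int_0^v(1-e^{-\lambda s})\,ds,\qquad q^\lambda_t(z,u)=\frac\lambda2|z|^2+\int_Ej_\lambda(u)\,dK_t .$$
The function $j_\lambda$ is non-negative, convex and non-decreasing in $\lambda$, and $j_\lambda'\le1$. On each half-line $[-k,\infty)$ it is bounded by a multiple of $v^2\wedge|v|$. Convexity gives
$$q^\lambda(z+z',u+u')\le q^{2\lambda}(z,u)+q^{2\lambda}(z',u'). \tag{2.2}$$
Finally, for $\lambda\ge4$ and $\varepsilon=\lambda^{-1/2}$,
$$j_\lambda(v)\ge (v-\varepsilon)^++\tfrac{\sqrt\lambda}{4}\,(v\wedge\varepsilon)^2,\qquad v\in\mathbb R. \tag{2.3}$$
Indeed, $j_\lambda(v)\ge\lambda v^2/2$ for $v\le0$. On $[0,\varepsilon]$, the concavity of $j'_\lambda$ gives $j_\lambda'(v)\ge v/(2\varepsilon)$. For $v>\varepsilon$, we have $j_\lambda(v)\ge v-\varepsilon^2\ge v-\varepsilon+\varepsilon/2$.

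### 2.2 A submartingale inequality

**Lemma 2.1.** *Let $(\sigma,\tau)\in\mathcal T_2$ and*
$$D=D_\sigma-\int_\sigma^\cdot b\,ds+M-A\quad\text{on }[\![\sigma,\tau]\!].$$
*Here $|b|\in\mathbf I$, $M$ is a local martingale with coefficients $(Z,U)$, $A\in\mathbf A$, and $M$ and $A$ vanish up to $\sigma$. Let $\lambda>0$ and $c,C\ge0$ be constants, and let $f\in\mathbf I$ have $\int_\sigma^\tau f\,ds$ bounded. Assume that, on $[\![\sigma,\tau]\!]$,*
$$D\ge-C,\qquad\text{and}\qquad b+q^\lambda(Z,U)\ge-f\ \text{ a.e. on }\{D<c\}.$$
*Then $\Sigma:=e^{-\lambda(D\wedge c)}+\lambda e^{\lambda C}\int_\sigma^\cdot f\,ds$ is a strong submartingale on $[\![\sigma,\tau]\!]$.*

**Proof.** The assumptions pass to subintervals, so it suffices to prove $\Sigma_\sigma\le\mathbb E_\sigma[\Sigma_\tau]$. Replace $D$ by the right limits of the stopped process $D_{\cdot\wedge\tau}$. This leaves $\Sigma_\tau$ unchanged and does not decrease $\Sigma_\sigma$. We may thus assume that $D$ is càdlàg, with $A$ non-decreasing and only adapted.

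Let $V=e^{-\lambda D}$. Itô's formula gives
$$dV=\lambda V_-(-dM+b\,dt+dJ),\qquad J=A+\tfrac\lambda2\langle M^c\rangle+\sum j_\lambda(\Delta M-\Delta A).$$
Since $j'_\lambda\le1$, the process $J-\frac\lambda2\int|Z|^2dt-\sum j_\lambda(\Delta M)$ is non-decreasing.

The bounded semimartingale $V$ is special, so $\int V_-\,dJ$ is locally integrable. Let $\tilde J$ be its compensator. For predictable $w\ge0$, the conditional Jensen inequality under $\mathbb P\otimes\mu$ yields
$$\mathbb E\sum_t w_t\,j_\lambda(\Delta M_t)\ \ge\ \mathbb E\int\!\!\int w\,j_\lambda(\Delta M)\,d\mu\ \ge\ \mathbb E\int\!\!\int w\,j_\lambda(U)\,dK\,dt .$$
Therefore $d\tilde J\ge V_-\,q^\lambda(Z,U)\,dt$.

By the Meyer–Tanaka formula, $e^{-\lambda(D\wedge c)}=V\vee e^{-\lambda c}$ differs from $\int \mathbf 1_{\{D_-<c\}}dV$ by a non-decreasing process. This integral is a local martingale plus a process whose differential is at least
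$$\lambda V_-\mathbf 1_{\{D_-<c\}}\big(b+q^\lambda(Z,U)\big)dt\ \ge\ -\lambda e^{\lambda C}f\,dt .$$
Thus $\Sigma$ is the sum of a local martingale and a non-decreasing process. It is bounded, so localization and dominated convergence conclude the proof. $\square$

## 3 Doob–Meyer–Mertens decomposition of $g$-supermartingale systems

### 3.1 The $g$-expectation above a floor

A *generator* is a map $g_t(\omega,y,z,u)\in(-\infty,+\infty]$, defined for $y\in\mathbb R$, $z\in\mathbb R^d$ and Borel $u:E\to\mathbb R$. It depends only on the $K_t(\omega)$-class of $u$, and is progressively measurable when evaluated along predictable arguments.

A *supersolution* on $[\![\sigma,\tau]\!]$ is a process
$$Y=Y_\sigma-\int_\sigma^\cdot g_s(Y_{s-},Z_s,U_s)\,ds+M-A .$$
Here $Y_\sigma$ is finite and $\mathcal F_\sigma$-measurable, $M$ is a local martingale with coefficients $(Z,U)$, and $A\in\mathbf A$. Both $M$ and $A$ vanish up to $\sigma$, and the integral converges absolutely a.s.

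Doubling strategies have to be excluded, even for $g=0$. We therefore fix a *floor*: an optional process $\ell$ such that
$$\ell\ge L-H$$
for some local martingale $L$, with coefficients $(Z^L,U^L)$, and some $H\in\mathbf A$. Every supersolution on $[0,T]$ is a floor.

Let $\mathcal Y_{\sigma,\tau}(\xi)$ be the set of supersolutions $Y\ge\ell$ on $[\![\sigma,\tau]\!]$ with $Y_\tau\ge\xi$, and set
$$\mathcal E^g_{\sigma,\tau}[\xi]:=\operatorname{ess\,inf}\{Y_\sigma:\ Y\in\mathcal Y_{\sigma,\tau}(\xi)\},$$
with the value $+\infty$ if this set is empty. A $\mathcal T$-system $S$ is a *$g$-supermartingale system* if
$$S(\sigma)\ge\mathcal E^g_{\sigma,\tau}[S(\tau)]\quad\text{for all }(\sigma,\tau)\in\mathcal T_2 .$$
Taking $\sigma=\tau$ shows that $S(\tau)\ge\ell_\tau$.

Let $\mathbf U_t$ be the set of $u$ such that $\int(u^2\wedge|u|)\,dK_t<\infty$ and $u-U^L_t$ is bounded from below. Each of the following assumptions is required outside one $dt\times d\mathbb P$-null set.

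**Assumption (Qd).** For every $m\ge1$ there are $\gamma_m>0$ and $f^m\in\mathbf I$ such that
$$g_t(y,z,U^L_t+v)\ge-f^m_t-\gamma_m\big(|z|^2+\|v\|_2^2\big)\quad\text{whenever }|y|\le m,\ \|v\|_\infty\le m .$$

**Assumption (Lsc).** If $u\in\mathbf U_t$, $(y_n,z_n)\to(y,z)$ and $\|v_n\|_2+\|v_n\|_\infty\to0$, then
$$g_t(y,z,u)\le\liminf_n g_t(y_n,z_n,u+v_n).$$

**Assumption (Mon).** If $u\in\mathbf U_t$ and $0\le v\in L^1(K_t)$, then
$$g_t(y,z,u)\le g_t(y,z,u+v)+\int_Ev\,dK_t .$$

The last one is a weak form of the conditions used for comparison theorems in [1, 25]. If $g$ does not depend on $u$, then (Mon) is void and the other two reduce to the conditions of the introduction, whatever the floor.

### 3.2 Regularization of the generator

Define
$$g^\lambda_t(y,z,u):=\inf\Big\{g_t(y',z',u')+q^\lambda_t(z'-z,u'-u):\ |y'-y|\le\tfrac1\lambda,\ z'\in\mathbb R^d,\ u'\ge u-\tfrac1\lambda\Big\}.$$
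This is non-decreasing in $\lambda$ and at most $g_t(y,z,u)$.

**Lemma 3.1.** *Let (Qd) and (Mon) hold. There are constants $\lambda_k\ge8$ such that the following hold for a.e. $(t,\omega)$.*

*(a) If $z_0\in\mathbb R^d$, $u_0\in\mathbf U_t$, $\lambda\ge\lambda_k$, $|y|\le k$ and $u\ge U^L_t-k$, then*
$$g_t(y,z,u)+q_t^\lambda(z-z_0,u-u_0)\ge-f^k_t-q_t^{\lambda_k}(z_0,u_0-U^L_t)>-\infty .$$

*(b) If (Lsc) also holds, then $g^\lambda_t\uparrow g_t$ on $\mathbb R\times\mathbb R^d\times\mathbf U_t$ as $\lambda\to\infty$.*

**Proof.** (a) Put $\kappa=4\vee16\gamma_k^2$, $\lambda_k=2\kappa$ and $v=u-U^L_t$. By (2.2), it suffices to show that $g_t(y,z,u)+q^\kappa_t(z,v)\ge-f^k_t$. We may assume $q_t^\kappa(z,v)<\infty$.

Let $w=v\wedge\kappa^{-1/2}$. By (2.3), $w\in L^2(K_t)$ and $0\le v-w\in L^1(K_t)$. Moreover $|w|\le k$. Using (Mon), (Qd) and (2.3) in turn,
$$g_t(y,z,u)\ge-f^k_t-\gamma_k\big(|z|^2+\|w\|_2^2\big)-\int(v-w)\,dK_t\ge-f^k_t-q_t^\kappa(z,v).$$

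(b) Let $\alpha$ be a real number with $\alpha>\sup_\lambda g_t^\lambda(y,z,u)$. For each $n\ge4$ there are $y_n$, $z_n$ and $v_n$ with $|y_n-y|\le1/n$, $v_n\ge-1/n$ and
$$g_t(y_n,z+z_n,u+v_n)+q^n_t(z_n,v_n)\le\alpha .$$
Set $w_n=v_n\wedge n^{-1/2}$, so that $\|w_n\|_\infty\le n^{-1/2}$. By (Mon) and (2.3),
$$g_t(y_n,z+z_n,u+w_n)+\tfrac{\sqrt n}{4}\big(|z_n|^2+\|w_n\|_2^2\big)\le\alpha .$$
Part (a), with $(z_0,u_0)=(z,u)$ and $k$ large, bounds the first term from below by $-C(1+|z_n|^2+\|w_n\|_2^2)$, with $C$ independent of $n$. Hence $z_n\to0$ and $\|w_n\|_2\to0$. Now (Lsc) gives $g_t(y,z,u)\le\alpha$. $\square$

The next lemma transfers Lemma 2.1 from supersolutions to systems. Given a $g$-supermartingale system $S$, a *test within $[\![\sigma,\rho]\!]$* is an element of $\mathcal Y_{\tau_1,\tau_2}(S(\tau_2))$ for some stopping times $\sigma\le\tau_1\le\tau_2\le\rho$.

**Lemma 3.2.** *Let $R$ be optional. Suppose that, for every test $Y$ within $[\![\sigma,\rho]\!]$, the process $D=Y-R$ satisfies the assumptions of Lemma 2.1 on its interval, with the same $(\lambda,c,C,f)$. Then*
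$$e^{-\lambda((S(\tau)-R_\tau)\wedge c)}+\lambda e^{\lambda C}\int_\sigma^\tau f\,ds,\qquad\sigma\le\tau\le\rho,$$
*is a bounded submartingale system.*

**Proof.** The variable $S(\tau)$ is a test on $[\![\tau,\tau]\!]$, so $S(\tau)-R_\tau\ge-C$. This gives boundedness. For a test $Y$ on $[\![\tau_1,\tau_2]\!]$, Lemma 2.1 and $Y_{\tau_2}\ge S(\tau_2)$ give
$$e^{-\lambda((Y_{\tau_1}-R_{\tau_1})\wedge c)}\le\mathbb E_{\tau_1}\Big[e^{-\lambda((S(\tau_2)-R_{\tau_2})\wedge c)}+\lambda e^{\lambda C}\int_{\tau_1}^{\tau_2}f\,ds\Big].$$
The right-hand side does not depend on $Y$. The left-hand side is a continuous non-increasing function of $Y_{\tau_1}$. An essential infimum is a countable infimum, so we may replace $Y_{\tau_1}$ by $\mathcal E^g_{\tau_1,\tau_2}[S(\tau_2)]$, and then by $S(\tau_1)$. $\square$

### 3.3 The decomposition

**Theorem 3.1 (Mertens decomposition).** *Let (Qd), (Lsc) and (Mon) hold. For a $\mathcal T$-system $S$, the following are equivalent.*

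*(i) $S$ is a $g$-supermartingale system and $\{S(\tau),\ \tau\in\mathcal T\}$ is bounded in probability.*

*(ii) $S$ is aggregated by a supersolution $X\ge\ell$ on $[0,T]$.*

*In this case $X$ has right and left limits and, for all $(\sigma,\tau)\in\mathcal T_2$,*
$$S(\sigma)=X_\tau+\int_\sigma^\tau g_s(X_{s-},Z_s,U_s)\,ds+A_\tau-A_\sigma-\int_\sigma^\tau Z_s\cdot dW_s-\int_\sigma^\tau\!\!\int_EU\,d\tilde\mu-\int_\sigma^\tau dN_s .$$
*The processes $X$, $Z$, $U$, $N$ and $A\in\mathbf A$ are unique.*

**Proof.** If (ii) holds, the restriction of $X$ to $[\![\sigma,\tau]\!]$ belongs to $\mathcal Y_{\sigma,\tau}(S(\tau))$, and the paths of $X$ are bounded. This gives (i).

The process $X$ is unique by the section theorem. Its local martingale part is unique because a predictable local martingale of finite variation is constant. This determines $Z$, $U$ and $N$, and then $A$.

Assume now (i). The coefficients of a test $Y$ are denoted by $(Z',U')$.

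**(a) $S$ is aggregated by a process $X$ such that $X_+$ is a semimartingale.**

For $n\ge1$, put $\lambda=\lambda_{2n}$ and $f=f^{2n}+q^\lambda(Z^L,0)\in\mathbf I$. Choose an exhausting sequence $(\theta_n)$ such that $H_{\theta_n}\le n$, $|L|\le n$ on $[\![0,\theta_n[\![$, and $\int_0^{\theta_n}f\,ds$ is bounded. This is possible because the last bound may depend arbitrarily on $n$.

Let $Y$ be a test within $[\![0,\theta_n]\!]$ and $D=Y-L$. Then $D\ge-n$. Almost everywhere on $\{D<n\}$ we have $|Y|\le2n$, and $U'-U^L\ge-2n$ by (2.1). Lemma 3.1(a), with $(z_0,u_0)=(Z^L,U^L)$, shows that Lemma 3.2 applies with $R=L$ and $c=C=n$.

The resulting submartingale system, stopped at $\theta_n$, is aggregated by a bounded strong submartingale $\Sigma^n$. The optional process
$$D^n:=-\frac1\lambda\log\Big(\Sigma^n-\lambda e^{\lambda n}\int_0^{\cdot\wedge\theta_n}f\,ds\Big)$$
satisfies $D^n_\tau=(S(\tau)-L_\tau)\wedge n$ for $\tau\le\theta_n$. The argument of the logarithm stays in $[e^{-\lambda n},e^{\lambda n}]$. By Mertens's theorem, $D^n$ has right and left limits, its right jumps are non-positive and summable, and $D^n_+$ is a semimartingale.

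The process $X:=L+\limsup_nD^n$ aggregates $S$. The section theorem gives $X\ge\ell$, the identity $D^n=(X-L)\wedge n$ on $[\![0,\theta_n]\!]$, and
$$\mathbb P\Big[\sup_{t\le T}X_t>x\Big]\le\sup_{\tau\in\mathcal T}\mathbb P[S(\tau)>x].$$
Thus $X$ has bounded paths, and $X=L+D^n$ on $[0,T]$ on events whose probability tends to one. It follows that $X$ has right and left limits and that
$$I_t:=\sum_{s<t}(X_s-X_{s+})$$
belongs to $\mathbf A$. By the Bichteler–Dellacherie criterion, $X_+$ is a semimartingale.

**(b) $X=X_0+M-B$, with $M$ a local martingale and $B$ predictable of finite variation, both null at $0$.**

The process $X+I=X_++I_+$ is a càdlàg semimartingale. We show that it is special. Since $I$ is locally bounded, it suffices to prove that $\sup_{s\le\cdot}|X_s-X_0|$ is locally integrable.

The times $\rho_k=\inf\{t:|X_t-X_0|>k\}\wedge T$ form an exhausting sequence. Since $S(0)<\infty$, there is some $Y\in\mathcal Y_{0,\rho_k}(X_{\rho_k})$. We have $|X-X_0|\le k$ before $\rho_k$, and $L-H\le X\le Y$ at $\rho_k$. The running suprema of $|L-L_0|$, $H$ and $|Y-Y_0|$ are locally integrable. The initial values are dealt with by stopping at $0$ on the event where they are large. The claim follows.

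Write the canonical decomposition as $X+I=X_0+M-\bar B$, and set $B=\bar B+I$.

**(c) The left and right jumps of $B$ are non-negative.**

Let $(Z,U)$ be the coefficients of $M$. By (2.1),
$$U-U^L\ge-H-(X-L)_-\quad\text{a.e.},$$
and the right-hand side has bounded paths. Hence $U_t\in\mathbf U_t$ a.e. and, for every $m\ge1$,
$$\hat f:=f^{6m}+q^{\lambda_{6m}}(Z,U-U^L)\in\mathbf I .$$
Choose a new exhausting sequence $(\theta_m)$ such that, with $\theta=\theta_m$,
$$H\vee|B|\le m\ \text{ on }[\![0,\theta]\!],\qquad |X|\vee|L|\le m\ \text{ on }[\![0,\theta[\![,\qquad\int_0^\theta\hat f\,ds\ \text{ is bounded}.$$
We fix $m$ until the last line of the proof.

A test $Y$ within $[\![0,\theta]\!]$ satisfies $Y\ge-2m$ before $\theta$. By (2.1), $U'-U^L\ge-6m$ a.e. on $\{Y\le4m\}$. Lemma 3.1(a) therefore gives, for $\lambda\ge\lambda_{6m}$,
$$g(Y_-,Z',U')+q^\lambda(Z'-Z,U'-U)\ge-\hat f\quad\text{a.e. on }\{Y\le4m\}. \tag{3.1}$$

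Take $R=X_0+M=X+B$, and let $Y$ be a test on $[\![\tau_1,\tau_2]\!]$. The process $D=Y-R$ is at least $-4m$ before $\tau_2$, and $D_{\tau_2}\ge-B_{\tau_2}\ge-m$. Before $\tau_2$, the inequality $D<m+1$ implies $Y\le4m$. By (3.1), Lemma 3.2 applies with $c=m+1$, $C=4m$ and $f=\hat f$.

Since $X-R=-B\le m$, the process
$$e^{\lambda B}+\lambda e^{4m\lambda}\int_0^\cdot\hat f\,ds$$
is a bounded strong submartingale on $[\![0,\theta]\!]$. It is predictable and of finite variation, hence non-decreasing. This proves (c) on $[\![0,\theta]\!]$.

**(d) Comparison on short intervals.**

Fix an integer $\lambda\ge\lambda_{6m}$. Let $a^\lambda$ be the essential infimum, with respect to $dt\times d\mathbb P$, of the processes
$$g(y,z,u)+q^\lambda(z-Z,u-U)$$
over all predictable triples $(y,z,u)$ such that $|y-X_-|\le1/\lambda$ and $u\ge U-1/\lambda$ a.e. It is a.e. equal to a countable infimum. Using Lemma 3.1(a) and the bound $U-U^L\ge-3m$, we get
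$$a^\lambda\ge g^\lambda(X_-,Z,U)\ge-\hat f\quad\text{a.e. on }[\![0,\theta]\!]. \tag{3.2}$$
Put
$$a=(a^\lambda\wedge\lambda)\mathbf 1_{[\![0,\theta]\!]},\qquad\Gamma=B-\int_0^\cdot a\,ds,\qquad f=\hat f+\lambda,\qquad\delta=\frac1{4\lambda}.$$
Let $\sigma\le\rho\le\theta$ be stopping times such that
$$|\Gamma-\Gamma_\sigma|\le\delta\ \text{ on }[\![\sigma,\rho]\!],\qquad\int_\sigma^\rho f\,ds\le\delta. \tag{3.3}$$
We claim that $\Gamma$ is non-decreasing on $[\![\sigma,\rho]\!]$.

Consider
$$R:=X+\Gamma-\Gamma_\sigma=X_\sigma-\int_\sigma^\cdot a\,ds+M-M_\sigma ,$$
so that $|R-X|\le\delta$ on $[\![\sigma,\rho]\!]$. Let $Y$ be a test on $[\![\tau_1,\tau_2]\!]\subset[\![\sigma,\rho]\!]$ and let $D=Y-R$. Then $D\ge-4m$ and $D_{\tau_2}\ge-\delta$. For this process, the quantity $b+q^\lambda$ of Lemma 2.1 is
$$h:=g(Y_-,Z',U')+q^\lambda(Z'-Z,U'-U)-a .$$
By (3.1), $h\ge-f$ a.e. on $\{D<2\delta\}$.

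We first show that $Y$ cannot fall far below $R$. The process
$$D':=D+2\delta-\int_\sigma^\cdot f\,ds$$
is bounded from below, and $D'_{\tau_2}\ge0$. For $D'$, the quantity $b+q^\lambda$ is $h+f$, which is non-negative a.e. on $\{D'<0\}\subset\{D<2\delta\}$. By Lemma 2.1, $e^{-\lambda(D'\wedge0)}$ is a strong submartingale. It is at least $1$ and ends at $1$, so it equals $1$. Thus $D'\ge0$, and
$$D\ge-2\delta\quad\text{on }[\![\tau_1,\tau_2]\!].$$

Together with (2.1), this shows that a.e. on the predictable set $]\!]\tau_1,\tau_2]\!]\cap\{D_-<2\delta\}$,
$$|Y_--X_-|\le3\delta\le\frac1\lambda,\qquad U'-U\ge-4\delta=-\frac1\lambda .$$
The triple equal to $(Y_-,Z',U')$ on this set, and to $(X_-,Z,U)$ elsewhere, therefore competes in the definition of $a^\lambda$. Hence $h\ge0$ a.e. on $\{D<2\delta\}$.

Lemma 3.2 now applies with $c=2\delta$ and no error term. It shows that
$$e^{-\lambda((X-R)\wedge2\delta)}=e^{\lambda(\Gamma-\Gamma_\sigma)}$$
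is a strong submartingale on $[\![\sigma,\rho]\!]$. This process is predictable and of finite variation, so the claim follows.

**(e) Conclusion.**

Let $G\in\mathbf A$ be the sum of $\int_0^\cdot f\,ds$ and the total variation of $\Gamma$. For a rational $s\in[0,T]$, put $\sigma=s\wedge\theta$ and
$$\zeta=\inf\{t\ge\sigma:\ G^r_t-G^r_\sigma\ge\delta/2\},\qquad\zeta'=\inf\{t\ge\sigma:\ G^l_t-G^l_\sigma>\delta/2\}.$$
The time $\zeta$ is predictable and larger than $\sigma$. Let $(\zeta_k)$ announce it. Since $G^l$ is left-continuous, $\rho_k=(\zeta_k\vee\sigma)\wedge\zeta'\wedge\theta$ satisfies (3.3). Moreover, if $s\le t\le\theta$ and $G_t-G_s<\delta/2$, then $\rho_k\ge t$ for large $k$.

By (d), outside one null set, $\Gamma$ is non-decreasing on every $[s,t]\subset[0,\theta]$ with $s$ rational and $G_t-G_s<\delta/2$. Since $G$ has left limits, every $t\in(0,\theta]$ has a left neighbourhood $[s,t)$ on which $\Gamma$ is non-decreasing. By (c), $\Gamma$ is then non-decreasing on $[s,t]$.

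Let $s^*$ be the infimum of the $s$ such that $\Gamma$ is non-decreasing on $[s,\theta]$. Right jumps are non-negative, so $\Gamma$ is non-decreasing on $[s^*,\theta]$. The previous paragraph forces $s^*=0$. We have proved that a.s., for all integers $\lambda\ge\lambda_{6m}$ and all $s\le t\le\theta$,
$$B_t-B_s\ge\int_s^t(a^\lambda_r\wedge\lambda)\,dr .$$
Let $\lambda\to\infty$. By (3.2), Lemma 3.1(b) and Fatou's lemma,
$$B_t-B_s\ge\int_s^tg_r(X_{r-},Z_r,U_r)\,dr ,$$
and the integrand is at least $-\hat f$. The integral therefore converges absolutely, and $A:=B-\int_0^\cdot g(X_-,Z,U)\,dr$ is predictable and non-decreasing on $[\![0,\theta_m]\!]$. Letting $m\to\infty$ gives (ii). $\square$

### 3.4 Optimality of the assumptions

In this subsection, $K_t=K$ is a fixed $\sigma$-finite measure, possibly zero. The generator $g=g(z,u)$ depends on no other variable, and equals $+\infty$ unless $u\in\mathbb H:=L^2(K)\cap L^\infty(K)$. We consider the floors for which $L$ can be taken constant, so the assumptions are read with $U^L=0$. We say that $g$ has the *decomposition property* if the implication (i)$\Rightarrow$(ii) of Theorem 3.1 holds for every such floor.

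**Theorem 3.2.** *The decomposition property implies (Lsc) and (Mon). If $K(E)<\infty$, it is equivalent to the conjunction of (Qd), (Lsc) and (Mon). In particular, if $\mu=0$, it holds if and only if $g$ is lower semicontinuous and*
$$\inf_z\frac{g(z)}{1+|z|^2}>-\infty .$$

**Proof.** Sufficiency is Theorem 3.1. Assume the decomposition property. We claim that, for every $(z_0,u_0)\in\mathbb R^d\times\mathbb H$ and every real $\alpha<g(z_0,u_0)$, there is $\lambda>0$ such that
$$g(z_0+z,u_0+v)+q^\lambda(z,v)>\alpha\quad\text{for all }z\in\mathbb R^d\text{ and }v\in\mathbb H\text{ with }v\ge-1/\lambda. \tag{3.4}$$

Suppose not, and let
$$X_t=z_0\cdot W_t+\int_0^t\!\!\int_Eu_0\,d\tilde\mu-\alpha t .$$
By uniqueness of the canonical decomposition, $X$ is not a supersolution. Its jumps are bounded, so $\ell=X$ is a floor, with $L=-\|u_0\|_\infty$ and $H_t=\sup_{s<t}|X_s|$. We show that $X$ is a $g$-supermartingale, which is a contradiction.

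Fix $\sigma\in\mathcal T$ and $\eta>0$. Let $(z_k,v_k)$ violate (3.4) for $\lambda=\kappa_k:=2^{k+1}/\eta$, $k\ge1$. Define a process $D$ from $\rho_0=\sigma$ and $D_\sigma=\eta$ as follows. On $]\!]\rho_{k-1},\rho_k]\!]$,
$$dD_t=z_k\cdot dW_t+\int_Ev_k(x)\,\tilde\mu(dt,dx)+\big(\alpha-g(z_0+z_k,u_0+v_k)\big)dt ,$$
where $\rho_k$ is the first time after $\rho_{k-1}$ at which $D\le D_{\rho_{k-1}}-1/\kappa_k$.

The drift is at least $q^{\kappa_k}(z_k,v_k)$, so $e^{-\kappa_kD}$ is a positive supermartingale during stage $k$. The maximal inequality gives
$$\mathbb P[\rho_k\le T]\le e^{-1}\,\mathbb P[\rho_{k-1}\le T].$$
Hence there are a.s. finitely many stages before $T$. Since $v_k\ge-1/\kappa_k$, the process $D$ loses at most $2/\kappa_k=\eta2^{-k}$ during stage $k$. Thus $D\ge0$.

The process $Y=X+D$ solves the equation with $A=0$, dominates $X$, and starts from $X_\sigma+\eta$. Therefore $\mathcal E^g_{\sigma,\tau}[X_\tau]\le X_\sigma+\eta$ for all $\tau\ge\sigma$. As $\eta$ is arbitrary, this is the contradiction, and (3.4) is proved.

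At points $u_0\in\mathbb H$, (3.4) gives (Lsc), because $q^\lambda(z,v)\to0$ as $|z|+\|v\|_2+\|v\|_\infty\to0$. It gives (Mon), because $q^\lambda(0,v)\le\int v\,dK$ for $v\ge0$. An element of $\mathbf U_t\setminus\mathbb H$ is unbounded from above, so at such a point both conditions read $+\infty\le+\infty$.

If $K(E)<\infty$, apply (3.4) at $(z_0,u_0)=(0,-m)$. For $\|u\|_\infty\le m$ it gives
$$g(z,u)\ge\alpha-\tfrac\lambda2|z|^2-2mK(E),$$
which is (Qd). $\square$

For example, the decomposition holds for $g(z)=|z|^r$ with any $r>0$, whereas it holds for $g(z)=-|z|^r$ exactly when $r\le2$. The threshold is the one at which Delbaen, Hu and Bao [6] found the BSDE itself to become ill-posed.

### 3.5 Solution operators of BSDEs

Suppose that we are given sets $\mathbf D_\tau$ of $\mathcal F_\tau$-measurable variables and, for each $\xi\in\mathbf D_\tau$, a supersolution $\mathcal G_{\cdot,\tau}[\xi]$ on $[\![0,\tau]\!]$ that ends at $\xi$. Assume that, for $(\sigma,\tau)\in\mathcal T_2$, the map $\mathcal G_{\sigma,\tau}:\mathbf D_\tau\to\mathbf D_\sigma$ is non-decreasing and $\mathcal G_{\sigma,\tau}\circ\mathcal G_{\tau,T}=\mathcal G_{\sigma,T}$. This is the situation whenever the BSDE is well posed and obeys a comparison principle.

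**Proposition 3.1.** *Let $S$ be a $\mathcal T$-system with $S(\tau)\in\mathbf D_\tau$ and $S(\sigma)\ge\mathcal G_{\sigma,\tau}[S(\tau)]$ for all $(\sigma,\tau)\in\mathcal T_2$. Then $S$ is a $g$-supermartingale system for the floor $\ell=\mathcal G_{\cdot,T}[S(T)]$.*

**Proof.** We have $S(\tau)\ge\ell_\tau$. Hence $\mathcal G_{\rho,\tau}[S(\tau)]\ge\mathcal G_{\rho,\tau}[\ell_\tau]=\ell_\rho$ for all stopping times $\rho\le\tau$. By the section theorem, the restriction of $\mathcal G_{\cdot,\tau}[S(\tau)]$ to $[\![\sigma,\tau]\!]$ belongs to $\mathcal Y_{\sigma,\tau}(S(\tau))$. $\square$

**Corollary 3.1.** *Let $\mu=0$, and let $g$ be lower semicontinuous with*
$$g_t(y,z)\ge-f_t-c(|y|+|z|),$$
*where $f\in\mathbf I$ and $c\ge0$ is a constant. Then every $g$-supermartingale system, for any floor, is aggregated by a supersolution $X$. For every $p\in[1,\infty)$,*
$$\mathbb E\Big[\Big(\int_0^T|Z|^2dt+[N]_T\Big)^{p/2}+A_T^p\Big]\le C_{p,c,T}\ \mathbb E\Big[\sup_{t\le T}|X_t|^p+\Big(\int_0^Tf\,dt\Big)^p\Big]. \tag{3.5}$$

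**Proof.** Combine Theorem 3.1 with Lemmas A.1 and A.2. $\square$

Proposition 3.1 and Corollary 3.1 contain [3, Thm. 3.1]. Indeed, the floor then has its supremum norm in $\mathbf L^p$, so the assumption made there on $\operatorname{ess\,sup}_\tau S(\tau)$ makes the right-hand side of (3.5) finite.

### 3.6 Remarks

**Remark 3.1 (Generators without jumps).** Assumptions (Qd) and (Lsc) hold for stochastic Lipschitz generators, for the monotone generators of [18, 19], and for continuous generators of quadratic growth. Theorem 3.1 and Proposition 3.1 apply to the corresponding solution operators, whatever integrability is used to construct them.

**Remark 3.2 (Generators with jumps).** In the Lipschitz framework of [13, 14], set $g=+\infty$ outside $L^2(K)$, and take for $L$ the square-integrable martingale part of the floor. Then (Qd) and (Lsc) are clear. Every $u\in\mathbf U_t$ has $u^-\in L^2(K)$. So (Mon) is trivial for $u\notin L^2(K)$, and it follows from the usual comparison condition otherwise.

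In the bounded quadratic framework of [17], let $g$ be continuous on $\mathbb R\times\mathbb R^d\times(L^2\cap L^\infty)$ and infinite elsewhere, and take $L$ constant. The lower growth bound of [17] gives (Qd), and Royer's condition gives (Mon). Convexity in $u$ also gives (Mon). Indeed, for bounded integrable $v\ge0$, the upper growth bound of [17] shows that the convex function $s\mapsto g(y,z,u-sv)$ has slope at most $\int v\,dK_t$ at $+\infty$. Thus both alternatives in [17] can be replaced by (Mon), which is necessary in the sense of Theorem 3.2.

**Remark 3.3 (Boundedness in probability is not automatic).** Take a Brownian filtration, $d=1$, $g(z)=-z^2/2$ and $\ell=-\log2$. Let $V=1+W$ strictly before this process leaves $(0,2)$, and $V=2$ from that time on. Then $V$ is a bounded, strictly positive submartingale. The solutions $-\log\mathbb E_\cdot[V_\tau]$ show that $X=-\log V$ is a $g$-supermartingale. Its paths are unbounded with positive probability, so it is not a supersolution.

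**Remark 3.4 (Limitations).** We claim no converse for generators that depend on $(t,\omega,y)$, nor the necessity of (Qd) when $K(E)=\infty$. We do not treat generators integrated against a discontinuous clock [5, 24], or the Meyer $\sigma$-fields of [11].

## 4 Applications

### 4.1 Minimal supersolutions with obstacles and constraints

**Theorem 4.1.** *Let (Qd), (Lsc) and (Mon) hold, and let $\mathcal Y$ be a non-empty family of supersolutions $Y\ge\ell$ on $[0,T]$. Then*
$$S(\tau):=\operatorname{ess\,inf}\{Y_\tau:\ Y\in\mathcal Y\}$$
*is aggregated by a supersolution. In particular, $\mathcal Y_{0,T}(\xi)$ has a smallest element as soon as it is non-empty.*

**Proof.** The family $S$ is a $\mathcal T$-system. It lies between $L-H$ and any fixed element of $\mathcal Y$, so it is bounded in probability. Every $Y\in\mathcal Y$ restricts to an element of $\mathcal Y_{\sigma,\tau}(S(\tau))$, whence $Y_\sigma\ge\mathcal E^g_{\sigma,\tau}[S(\tau)]$. Take the essential infimum and apply Theorem 3.1. For the last assertion, take $\mathcal Y=\mathcal Y_{0,T}(\xi)$. $\square$

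The floor acts here as an optional obstacle with no path regularity. A constraint $(Y,Z)\in\mathcal O_t$, with $\mathcal O$ closed and progressively measurable, is imposed by setting $g=+\infty$ outside $\mathcal O_t$. This preserves the three assumptions, and $\mathcal O$ need not be convex. For Lipschitz generators, such problems were solved in [22, 23].

In a Brownian filtration, with $g\ge0$ and $\xi^-\in\mathbf L^1$, the admissibility condition of [9, 15] amounts to the floor $-\mathbb E_\cdot[\xi^-]$. The smallest element $X$ is then càdlàg, because $X_+\le X$ belongs to the same class. Its existence therefore requires neither the convexity and monotonicity used in [9] nor the normalization of $g(y,0)$ used in [15].

### 4.2 Optional decomposition

Let $\mu=0$, and let $\mathcal M$ be the set of $\mathbb Q\sim\mathbb P$ under which $W$ is a local martingale, hence a Brownian motion. Once Theorem 3.1 is available, the argument of [3, Thm. 4.1] works without moment conditions.

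**Theorem 4.2.** *Let (Qd) and (Lsc) hold, and let $S$ be bounded in probability. Suppose that $S$ is a $g$-supermartingale system under every $\mathbb Q\in\mathcal M$, for a floor that may depend on $\mathbb Q$. Then $S$ is aggregated by a process $X$ such that, for some predictable $Z$ with $|Z|^2\in\mathbf I$,*
$$X+\int_0^\cdot g_s(X_{s-},Z_s)\,ds-\int_0^\cdot Z_s\cdot dW_s\quad\text{is non-increasing.}$$

**Proof.** Apply Theorem 3.1 under each $\mathbb Q$. Neither $X$ nor the sum $I$ of its right jumps depends on $\mathbb Q$. Nor does $Z$, since $[X_+,W]=\int Z\,dt$. The càdlàg process $X-X_0+I+\int g(X_-,Z)\,ds$ is thus a local supermartingale under every $\mathbb Q\in\mathcal M$.

By [12, Thm. 1], a right-continuous process with this property is a stochastic integral with respect to $W$ minus an adapted non-decreasing process. Taking the bracket with $W$ identifies the integrand as $Z$. Subtracting $I$ concludes the proof. $\square$

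## A Appendix

Throughout the appendix, $\mu=0$ and $g\ge-f-c(|y|+|z|)$, as in Corollary 3.1.

### A.1 Boundedness in probability

**Lemma A.1.** *Every $g$-supermartingale system $S$ is bounded in probability.*

**Proof.** Set
$$k^n=f+c(2n+2)+c|Z^L|+c^2/2 .$$
Choose an exhausting sequence with $H_{\theta_n}\le n$, $|L|\le n$ on $[\![0,\theta_n[\![$ and $\int_0^{\theta_n}k^n\,ds\le C_n$ for some constant $C_n$.

Let $\tau\le\theta_n$, $Y\in\mathcal Y_{0,\tau}(S(\tau))$ and $D=Y-L+n+1\ge1$. Before $\tau$ we have $|Y|\le(2n+2)D$. Hence, a.e.,
$$-\frac{g(Y_-,Z')}{D}-\frac{|Z'-Z^L|^2}{2D^2}\le k^n .$$
Pass to right limits as in Lemma 2.1. Itô's formula and the concavity of the logarithm show that $\log D-\int k^nds$ is a local martingale minus a non-decreasing process. It is bounded from below. Fatou's lemma, followed by an essential infimum over $Y$, gives
$$\mathbb E_0\big[\log(S(\tau)-L_\tau+n+1)\big]\le\log(S(0)-L_0+n+1)+C_n .$$
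By the conditional Markov inequality, $\{S(\tau\wedge\theta_n),\ \tau\in\mathcal T\}$ is bounded in probability for each $n$. Since $\mathbb P[\theta_n<T]\to0$, so is $S$. $\square$

### A.2 Moment estimates

For $p>1$ and Lipschitz generators, the following estimate is due to Bouchard, Possamaï, Tan and Zhou [4].

**Lemma A.2.** *Every supersolution $X$ on $[0,T]$ satisfies (3.5), for all $p\ge1$.*

**Proof.** Assume that the right-hand side is finite, and put $X^*=\sup_t|X_t|$. By stopping and monotone convergence, we may suppose that $M$ is a martingale and that $\int_0^T|Z|^2dt$ is bounded. Set
$$k=f+c|X|+c|Z|,\qquad\hat A=A+\int_0^\cdot\big(g(X_-,Z)+k\big)ds .$$
Then $\hat A\in\mathbf A$, $\hat A\ge A$ and $\hat A=M-(X-X_0)+\int_0^\cdot k\,ds$.

Fix $s<t$ and let $\xi=2X^*+\int_s^tk\,dr$, which belongs to $\mathbf L^p$. For stopping times $\tau$ with values in $[s,t]$,
$$\mathbb E_\tau[\hat A_t-\hat A_\tau]\le\mathbb E_\tau[\xi].$$
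The Garsia–Neveu lemma [8, VI.99] states that an increasing process has terminal $\mathbf L^p$ norm at most $p\|\xi\|_{\mathbf L^p}$ in either of two cases: it is predictable and its potential is dominated by $\mathbb E_\cdot[\xi]$, or it is optional and its left potential is so dominated. Apply the first case to $\hat A^r$ and the second to the sum of the right jumps of $\hat A$ in $[s,t)$. We obtain
$$\|\hat A_t-\hat A_s\|_{\mathbf L^p}\le2p\,\|\xi\|_{\mathbf L^p}.$$

Since $\sup_{[s,t]}|M-M_s|\le\xi+\hat A_t-\hat A_s$, the Burkholder–Davis–Gundy inequality gives
$$\big\|([M]_t-[M]_s)^{1/2}\big\|_{\mathbf L^p}\le C_p\|\xi\|_{\mathbf L^p}.$$
On the other hand,
$$\xi\le(2+cT)X^*+\int_0^Tf\,dr+c\sqrt{t-s}\,([M]_t-[M]_s)^{1/2}.$$
If $c\,C_p\sqrt{t-s}\le1/2$, the last term can be absorbed. Summing over a partition of $[0,T]$ into such intervals, and using $[M]=\int|Z|^2dt+[N]$, yields (3.5). $\square$
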